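\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Real density of rational points on Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational points are dense in the real locus for a large class of Kummer varieties of products of elliptic curves over $\BQ$. In particular, Mazur's conjecture on the topology of rational points holds, in every dimension, for $100\%$ of these varieties. The main step shows that the $2$-Selmer groups of a simultaneous quadratic twist of the curves, and their images in finitely many local groups, can be prescribed subject only to parity. The curves are allowed to be twists of one another. The passage from Selmer groups to rational points uses the recently announced $2$-converse theorem.
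\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E_1,\ldots,E_n$ be $n\geq 2$ elliptic curves over $\BQ$, and put $A=E_1\times\cdots\times E_n$. The Kummer variety $X$ of $A$ is the smooth projective variety obtained by blowing up $A[2]$ and then dividing by $\pm1$. We write $E^{(d)}$ for the quadratic twist of an elliptic curve $E$ by $d$, and $w(E)$ for the root number of $E$. Away from the exceptional divisors, the rational points of $X$ are the images of the rational points of the various twists $A^{(d)}=\prod_i E_i^{(d)}$.

Mazur \cite{Ma} conjectured that, if the rational points of a smooth variety over $\BQ$ are Zariski dense, then their closure in the real locus is a union of connected components. This is false for some surfaces \cite{CSS}, and the problem is to decide for which varieties it is true. Kuwata and Wang \cite{KW} treated $X$ for $n=2$, unless the two $j$-invariants are both $0$ or both $1728$. They used rational curves and elliptic fibrations on the surface. For general $n$, one has to find a single $d$ of given sign for which every one of the groups $E_i^{(d)}(\BQ)$ is infinite and meets each component of $E_i^{(d)}(\BR)$. We shall do this for the following families.

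\begin{defn}\label{adm}
The family $E_1,\ldots,E_n$ is \emph{admissible} if there are elliptic curves $B_1,\ldots,B_r$ over $\BQ$, a surjection $\kappa:\{1,\ldots,n\}\to\{1,\ldots,r\}$, and square free integers $m_i$, with $E_i=B_{\kappa(i)}^{(m_i)}$, such that
\begin{enumerate}
\item the fields $\BQ(B_k[2])$ are distinct, and each has Galois group $S_3$ over $\BQ$;
\item if $i\neq j$ and $\kappa(i)=\kappa(j)$, then $\sqrt{m_im_j}$ does not lie in the compositum $L$ of these fields.
\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Let $E_1,\ldots,E_n$ be an admissible family. Assume that, for each sign, there is a square free integer $d_0$ of that sign with $w(E_i^{(d_0)})=-1$ for all $i$. Then $X(\BQ)$ is dense in $X(\BR)$.
\end{thm}

\noindent In elementary terms, suppose that $E_i$ is given by $y^2=f_i(x)$, and let $\xi_1,\ldots,\xi_n$ be real numbers for which the $f_i(\xi_i)$ are non-zero and of one sign. Then there are rational numbers $x_i$, arbitrarily near the $\xi_i$, such that all the quotients $f_i(x_i)/f_1(x_1)$ are squares.

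Here is an example in which all the $2$-division fields coincide. Let $B$ be the curve $y^2+y=x^3-x$, which has conductor and discriminant $37$ and root number $-1$. Take $E_i=B^{(m_i)}$, where the $m_i$ are any distinct primes $\equiv 1 \bmod 4$ which are non-zero squares modulo $37$. The hypotheses then hold with $d_0=1$ and $d_0=-19$. At the other extreme, the theorem applies to almost all families.

\begin{cor}\label{generic}
Assume that no $E_i$ has a rational point of order $2$. Assume also that, for each $i$, there is an odd prime which divides the minimal discriminant of $E_i$ exactly once, and at which all the $E_j$ with $j\neq i$ have good reduction. Then $X(\BQ)$ is dense in $X(\BR)$. For every $n \geq 2$, these hypotheses hold for $100\%$ of all $n$-tuples of elliptic curves over $\BQ$, ordered by their largest naive height.
\end{cor}

Theorem \ref{main} is deduced from the following result on $2$-Selmer groups, whose proof occupies most of the paper.

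\begin{thm}\label{selmer}
Let $E_1,\ldots,E_n$ be an admissible family, $d_0$ a square free integer, and $S$ a finite set of places of $\BQ$. For each $i$, let
$$
Y_i\subset \bigoplus_{v\in S}E_i^{(d_0)}(\BQ_v)/2E_i^{(d_0)}(\BQ_v)
$$
be any subspace with $(-1)^{\dim Y_i}=w(E_i^{(d_0)})$. Then there are infinitely many square free integers $d$ such that $d/d_0$ is a square in $\BQ_v$ for all $v\in S$, and such that, for every $i$, localization maps $\Sel_2(E_i^{(d)})$ isomorphically onto $Y_i$.
\end{thm}

\noindent Once $S$ contains $2$, $\infty$ and the bad primes of the $E_i$, the parity condition is necessary, by the $2$-parity theorem \cite{Mo}, \cite{DD}. The proof of Theorem \ref{selmer} uses only published results. To obtain rational points from it, we use the $2$-converse theorem.

\begin{thm}[OpenAI \cite{OA}]\label{converse}
Let $E$ be an elliptic curve over $\BQ$ whose $2^\infty$-Selmer group has corank $0$ or $1$. Then the analytic rank and the Mordell--Weil rank of $E$ are equal to this corank, and $\Sha(E)$ is finite.
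\end{thm}

\noindent We point out that \cite{OA} is a preprint. Theorem \ref{main} and Corollary \ref{generic} depend on its corank one case, and only through the implication that $E(\BQ)$ is infinite when $E(\BQ)[2]=0$ and $\Sel_2(E)$ has order $2$. Burungale and Tian \cite{BT} give another proof of the corank zero case, and explain how the method goes back to \cite{Ti}.

\medskip

We now compare these results with earlier work. For special curves, Heegner points modulo powers of $2$ give simultaneous twists of rank one of arbitrarily many curves. For example, \cite[Theorem 1.4]{CLTZ} does this for twists of $X_0(49)$, whose real loci are connected. In general, simultaneous twists of rank one exist whenever the root numbers allow it, because Goldfeld's density conjecture follows from the work of Smith \cite{Sm} and Theorem \ref{converse} (see also \cite{G}). This gives Zariski density. However, it says nothing about the real components on which the generators lie, and each of $A(\BR)$ and $A^{(-1)}(\BR)$ can have $2^n$ components.

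The closest descent arguments known to us are those of Mazur and Rubin \cite{MR}, for one curve, and of Harpaz and Skorobogatov \cite{HS}. The latter prove the Hasse principle and Zariski density for many Kummer varieties, assuming the finiteness of Tate--Shafarevich groups, and requiring the $2$-division fields of the factors to be linearly disjoint. From \cite{MR} we take the idea of changing a Selmer group by one Chebotarev prime at a time. From Poonen--Rains \cite{PR} and Klagsbrun--Mazur--Rubin \cite{KMR} we take the use of quadratic forms.

Without linear disjointness, a prime chosen for the benefit of one curve will in general disturb the others. Two devices overcome this. The first is to hold two Selmer classes in reserve for each curve, which makes the curve insensitive to primes chosen for other division fields (Lemma \ref{hold}). The second is a pair of primes which applies a prescribed orthogonal transformation to some of the twists of $B_k$, and the identity to the rest (Proposition \ref{pair}). Commutators of such operations then act on one curve at a time. We do not treat curves with a rational point of order $2$, curves with cyclic cubic $2$-division field, or curves which share a $2$-division field without being twists of each other.

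\section{Some local and global duality}

This section collects the facts from Galois cohomology which we need. Fix an admissible family, and put $V_k=B_k[2]$. The $V_k$ are absolutely irreducible and pairwise non-isomorphic Galois modules, and we identify the $2$-torsion of every quadratic twist of $B_k$ with $V_k$. When $k$ is fixed we write simply $V$, and we let $e:V\times V\to\BF_2$ be the Weil pairing, written additively.

Throughout, $\Sigma$ denotes a finite set of places containing $2$, $\infty$, the bad primes of all the $B_k$, and the prime factors of all the $m_i$. Let $H^1_\Sigma(V)$ be the finite group of classes in $H^1(\BQ,V)$ which are unramified outside $\Sigma$, and put
$$
H_v(V)=H^1(\BQ_v,V),\qquad H_\Sigma(V)=\bigoplus_{v\in\Sigma}H_v(V).
$$
The localizations of a global class $c$ are written $c_v$ and $c_\Sigma$. For $\delta\in\BQ_v^\times$, let $W_v(\delta)\subset H_v(V)$ be the Kummer image of $B_k^{(\delta)}(\BQ_v)/2B_k^{(\delta)}(\BQ_v)$. It depends only on $\delta$ modulo squares. If $v\notin\Sigma$ and $\delta$ is a unit, it is the unramified subgroup.

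A subspace of a quadratic space over $\BF_2$ is \emph{singular} if the quadratic form vanishes on it. It is \emph{Lagrangian} if, in addition, it is its own orthogonal complement. We use the following known facts.

\begin{enumerate}
\item[(A)] There are quadratic forms $Q_v:H_v(V)\to\BF_2$, whose bilinear forms $\pair{\ ,\ }$ are the local Tate pairings, such that $W_v(\delta)$ is Lagrangian for every $\delta$, and $\sum_vQ_v(c_v)=0$ for every $c\in H^1(\BQ,V)$. See \cite[\S4]{PR}, and \cite[\S5]{KMR} for the independence of the twist.
\item[(B)] The image of $H^1_\Sigma(V)$ in $H_\Sigma(V)$ is its own orthogonal complement. This is Poitou--Tate duality \cite[I, Theorem 4.10]{Mi}. By (A), the image is Lagrangian for $Q_\Sigma=\sum_{v\in\Sigma}Q_v$.
\item[(C)] If $E(\BQ)[2]=0$, then $\dim\Sel_2(E)$ has the same parity as the corank of the $2^\infty$-Selmer group, by the Cassels--Tate pairing. Hence $(-1)^{\dim\Sel_2(E)}=w(E)$, by \cite{Mo}, \cite{DD}.
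\end{enumerate}

Let $q\notin\Sigma$ be a prime which splits completely in $L$, and fix an embedding of $\overline{\BQ}$ in $\overline{\BQ}_q$. Then $H_q(V)=\Hom(G_{\BQ_q},V)$. For $x\in H_q(V)$, let $\ram_q(x)\in V$ be its value on a generator of tame inertia. For $T\in V$, let $u_q(T)$ be the unramified homomorphism sending $\Frob_q$ to $T$. The formula for the tame Hilbert symbol gives
\begin{equation}\label{local}
\pair{x,u_q(T)}=e(\ram_q(x),T),\qquad Q_q(x+u_q(T))=Q_q(x)+e(\ram_q(x),T).
\end{equation}
We say that a Lagrangian $\Gamma\subset H_q(V)$ is \emph{transverse} if $\ram_q:\Gamma\to V$ is bijective.

\begin{lem}\label{two}
There are exactly two transverse Lagrangians in $H_q(V)$. They are the groups $W_q(\delta)$ for the two square classes $\delta$ of odd valuation. If $\Gamma$ is one of them, the other is
$$
\Gamma^*=\{x+u_q(\ram_q(x)) : x\in\Gamma\}.
$$
In particular, $\Gamma\cap\Gamma^*=0$.
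\end{lem}

\begin{proof}
Let $\delta$ have odd valuation. Inertia acts by $-1$ on the $2$-adic Tate module of $B_k^{(\delta)}$, so the $2$-primary torsion of $B_k^{(\delta)}(\BQ_q)$ is $V$. As $q$ is odd, $W_q(\delta)$ therefore consists of the Kummer classes of the points $T\in V$. Let $\chi_\delta$ be the character of $\BQ_q(\sqrt\delta)$, with values in $\BF_2$, and choose $T'\in B_k[4]$ with $2T'=T$. The Kummer class of $T$ is then
$$
\sigma\mapsto(-1)^{\chi_\delta(\sigma)}\sigma T'-T'=(\sigma T'-T')+\chi_\delta(\sigma)T.
$$
The first term on the right is unramified, whence $W_q(\delta)$ is transverse. Multiplying $\delta$ by a non-square unit adds $u_q(T)$ to this class.

Finally, if $\Gamma$ is a transverse Lagrangian, any other has the form $\{x+u_q(N\ram_q(x)):x\in\Gamma\}$ for an endomorphism $N$ of $V$. By \eqref{local} we must have $e(T,NT)=0$ for all $T$. Thus $N$ preserves every line of $V$, and so $N$ is $0$ or $1$.
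\end{proof}

\begin{lem}\label{new}
Let $q\notin\Sigma$ split completely in $L$. Let $a\in H_\Sigma(V)$ and $T\in V$ satisfy
$$
\pair{a,c_\Sigma}=e(c(\Frob_q),T)\quad\text{for all } c\in H^1_\Sigma(V).
$$
Then there is $\gamma\in H^1_{\Sigma\cup\{q\}}(V)$ with $\gamma_\Sigma=a$ and $\ram_q(\gamma)=T$. It satisfies $Q_q(\gamma_q)=Q_\Sigma(a)$.
\end{lem}

\begin{proof}
Let $I$ be the image of $H^1_{\Sigma\cup\{q\}}(V)$ in $H_\Sigma(V)\oplus H_q(V)$, and put $U=0\oplus u_q(V)$. Choose $b\in H_q(V)$ with $\ram_q(b)=T$. We must show that $(a,b)\in I+U$. By (B), we have $(I+U)^\perp=I\cap U^\perp$, and this is the image of $H^1_\Sigma(V)$. The hypothesis and \eqref{local} say that $(a,b)$ is orthogonal to this image. The last assertion follows from (A).
\end{proof}

Let $F_\Sigma$ be the compositum of all quadratic fields unramified outside $\Sigma$. It contains every $\sqrt{m_i}$.

\begin{lem}\label{cheb}
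Let $\tau\in G_L$, and for each $k$ let $\varphi_k:H^1_\Sigma(V_k)\to V_k$ be any linear map. Then there are infinitely many primes $q\notin\Sigma$, split completely in $L$, such that, for a suitable embedding of $\overline\BQ$ in $\overline\BQ_q$, the element $\Frob_q$ acts on $F_\Sigma$ as $\tau$, and
$$
c(\Frob_q)=\varphi_k(c)\quad\text{for all $k$ and all } c\in H^1_\Sigma(V_k).
$$
\end{lem}

\begin{proof}
Put $K=LF_\Sigma$. The group $\Gal(K/\BQ)$ embeds in a product of copies of $S_3$ and $\BZ/2\BZ$. Hence its Sylow $3$-subgroup is normal, and this subgroup has no non-zero fixed vector in $V_k$. It follows that $H^1(\Gal(K/\BQ),V_k)=0$, so that no non-zero class in $H^1(\BQ,V_k)$ vanishes on $G_K$.

Evaluation of cocycles gives a Galois equivariant homomorphism
$$
z:G_L\longrightarrow M=\bigoplus_k\Hom(H^1_\Sigma(V_k),V_k).
$$
The module $M$ is a direct sum of copies of the $V_k$. If $z(G_K)\neq M$, some non-zero equivariant map $M\to V_k$ vanishes on $z(G_K)$. As the $V_k$ are absolutely irreducible and pairwise non-isomorphic, this map is evaluation at a non-zero class of $H^1_\Sigma(V_k)$. This contradicts the previous paragraph. Thus there is $\sigma\in\tau G_K$ with $z(\sigma)=(\varphi_k)_k$. Now apply the Chebotarev theorem to the finite Galois extension of $\BQ$ fixed by $G_K\cap\ker z$.
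\end{proof}

\section{Twisting by split primes}

In this section we determine the effect of adjoining certain primes to the twisting parameter. Fix a finite set $S$ of places, containing all those required of $\Sigma$ in the last section, such that
\begin{equation}\label{large}
H^1_S(V_k)\to H_S(V_k)\ \text{is injective},\quad\text{and}\quad \dim H_S(V_k)\geq6\qquad(1\leq k\leq r).
\end{equation}
Every finite set of places lies in such an $S$. Indeed, starting from any $\Sigma$, we use Lemma \ref{cheb} to adjoin, for each non-zero class in each $H^1_\Sigma(V_k)$, a prime at which that class is non-zero. We also adjoin two more primes which split completely in $L$, each of which contributes $4$ to the dimension. A class of $H^1_S(V_k)$ vanishing on $S$ then lies in $H^1_\Sigma(V_k)$, and so is zero.

By a \emph{system} we mean a finite set $\Sigma\supset S$ such that every $q\in\Sigma\setminus S$ splits completely in $L$, together with a square class $\delta_q$ in $\BQ_q^\times$ of odd valuation for each such $q$. We do not yet ask that the $\delta_q$ come from a common twist. Given a system and an index $i$, define, with $V=V_{\kappa(i)}$,
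$$
R_i=\{c\in H^1_\Sigma(V): c_q\in W_q(m_i\delta_q)\ \text{for all}\ q\in\Sigma\setminus S\}.
$$
Let $Z_i$ be the kernel, and $\Lambda_i$ the image, of the localization map $R_i\to H_S(V)$. When a system is enlarged, the new groups are denoted by $R_i'$, $Z_i'$ and $\Lambda_i'$.

\begin{defn}
A \emph{reserve} for the index $k$ is a linear map $\rho:H^1_\Sigma(V_k)\to\BF_2^2$ whose restriction to $Z_i$ is bijective for every $i$ with $\kappa(i)=k$.
\end{defn}

In the next two lemmas, $q\notin\Sigma$ splits completely in $L$, and the system is enlarged by $q$ and an \emph{arbitrary} class $\delta_q$ of odd valuation. The index $i$ runs over $\kappa^{-1}(k)$. Both proofs use the relation
\begin{equation}\label{rec}
e(\ram_q(c),\beta(\Frob_q))=0\qquad(c\in R_i',\ \beta\in Z_i).
\end{equation}
To see this, note that the local pairings of $c$ and $\beta$ have sum zero. They vanish on $S$ because $\beta$ does. They vanish at all other places except $q$, because there the two classes lie in the same Lagrangian. Hence the pairing at $q$ vanishes, which is \eqref{rec}.

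\begin{lem}\label{hold}
Let $\rho=(\rho_1,\rho_2)$ be a reserve for $k$, and let $T\in V_k$ be non-zero. Suppose that $c(\Frob_q)=\rho_1(c)T$ for all $c\in H^1_\Sigma(V_k)$. Then $\Lambda_i'=\Lambda_i$ for all $i\in\kappa^{-1}(k)$, and the enlarged system has a reserve for $k$.
\end{lem}

\begin{proof}
Put $W=W_q(m_i\delta_q)$, which is transverse. The classes of $R_i'$ unramified at $q$ are thus the classes of $R_i$ vanishing at $q$, and they form the group $R_i\cap\ker\rho_1$. Choose $\beta\in Z_i$ with $\rho_1(\beta)=1$. By \eqref{rec}, we have $\ram_q(R_i')\subset\{0,T\}$.

Since $e(T,T)=0$, Lemma \ref{new} gives a class $\gamma$ with $\gamma_\Sigma=0$, $\ram_q(\gamma)=T$ and $Q_q(\gamma_q)=0$. Let $x$ be the element of $W$ with $\ram_q(x)=T$. By \eqref{local}, $\gamma_q$ is either $x$ or $x+u_q(T)$. As $\beta_q=u_q(T)$, one of $\gamma$ and $\gamma+\beta$ has localization $x$ at $q$. Call it $\beta'$. Then $\beta'\in Z_i'$, and
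$$
R_i=(R_i\cap\ker\rho_1)\oplus\BF_2\beta,\qquad R_i'=(R_i\cap\ker\rho_1)\oplus\BF_2\beta'.
$$
Both $\beta$ and $\beta'$ vanish on $S$. Hence $\Lambda_i'=\Lambda_i$ and $Z_i'=(Z_i\cap\ker\rho_1)\oplus\BF_2\beta'$.

Choose $T'\in V_k$ with $e(T,T')=1$. Put $\rho_1'(c)=e(\ram_q(c),T')$, and let $\rho_2'$ be any linear extension of $\rho_2$ to $H^1_{\Sigma\cup\{q\}}(V_k)$. The map $(\rho_1',\rho_2')$ does not depend on $i$. It sends the non-zero element of $Z_i\cap\ker\rho_1$ to $(0,1)$, and $\rho_1'(\beta')=1$. It is therefore a reserve.
\end{proof}

\begin{lem}\label{spend}
Let $\rho$ be a reserve for $k$, and identify $\BF_2^2$ with $V_k$. Suppose that $c(\Frob_q)=\rho(c)$ for all $c\in H^1_\Sigma(V_k)$. Then $\Lambda_i'=\Lambda_i$ and $Z_i'=0$ for all $i\in\kappa^{-1}(k)$.
\end{lem}

\begin{proof}
By \eqref{rec}, every class of $R_i'$ is unramified at $q$. Hence $R_i'=R_i\cap\ker\rho$, and this is a complement to $Z_i$ in $R_i$.
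\end{proof}

We shall use the following consequence of Lemma \ref{new} three times. Let $a:V\to H_\Sigma(V)$ be a linear map with singular image, and define $\varphi_a:H^1_\Sigma(V)\to V$ by
$$
e(\varphi_a(c),T)=\pair{a(T),c_\Sigma}\qquad(T\in V).
$$
Suppose that $c(\Frob_q)=\varphi_a(c)$ for all $c \in H^1_\Sigma(V)$. Applying Lemma \ref{new} to a basis of $V$, we obtain a linear map $\gamma:V\to H^1_{\Sigma\cup\{q\}}(V)$ with
\begin{equation}\label{gamma}
\gamma(T)_\Sigma=a(T),\qquad\ram_q(\gamma(T))=T,\qquad H^1_{\Sigma\cup\{q\}}(V)=H^1_\Sigma(V)\oplus\gamma(V).
\end{equation}
By (A), the localization $\gamma(V)_q$ is singular, and so it is a transverse Lagrangian.

\begin{lem}\label{start}
There is a system which has a reserve for every $k$, and in which each $\Lambda_i$ is the image of $H^1_S(V_{\kappa(i)})$ in $H_S(V_{\kappa(i)})$.
\end{lem}

\begin{proof}
The system $\Sigma=S$ has the stated $\Lambda_i$, and all its $Z_i$ vanish by \eqref{large}. Suppose that we have a system with these $\Lambda_i$ such that, for each $k$, either there is a reserve for $k$, or $Z_i=0$ for all $i\in\kappa^{-1}(k)$. Choose $q$ by Lemma \ref{cheb} with $\tau=1$. For the indices of the first kind take $\varphi_k$ as in Lemma \ref{hold}, and for those of the second kind take $\varphi_k=0$. The former keep their $\Lambda_i$, and still have reserves.

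Let $k$ be of the second kind. Apply \eqref{gamma} with $a=0$, and put $\Gamma=\gamma(V)_q$. All the $m_i$ are squares in $\BQ_q$, so the new local condition is $W_q(\delta_q)$ for every $i\in\kappa^{-1}(k)$. If this is $\Gamma^*$, then $R_i'=R_i$. If it is $\Gamma$, then $R_i'=R_i\oplus\gamma(V)$ and $Z_i'=\gamma(V)$, so that $\ram_q$ is a reserve for $k$. In both cases $\Lambda_i'=\Lambda_i$.

By Lemma \ref{two}, we can choose $\delta_q$ so that the second case occurs for any one given $k$ of the second kind. The lemma follows after at most $r$ steps.
\end{proof}

Let $P$ be a singular plane in a quadratic space over $\BF_2$, with basis $a_1,a_2$. The Siegel transformation
$$
t_P(x)=x+\pair{x,a_1}a_2+\pair{x,a_2}a_1
$$
is an isometry with $t_P^2=1$, and it does not depend on the basis. Write $\chi_m:G_\BQ\to\BF_2$ for the character of $\BQ(\sqrt m)$. The next result is the main step of the proof.

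\begin{prop}\label{pair}
Consider a system with a reserve for every index. Fix $k$, a singular plane $P\subset H_S(V_k)$, an element $\tau\in G_L$, and $s\in\BF_2$. Then the system can be enlarged by two primes so that it again has a reserve for every index, $\Lambda_i'=\Lambda_i$ when $\kappa(i)\neq k$, and
$$
\Lambda_i'=t_P^{\,s+\chi_{m_i}(\tau)}\,\Lambda_i\qquad\text{when }\kappa(i)=k.
$$
\end{prop}

\begin{proof}
We choose two primes $q$ and $q'$ in turn by Lemma \ref{cheb}. For each index other than $k$, we impose on both primes the condition of Lemma \ref{hold}, using the reserve available at that stage. This proves the assertions for those indices, whatever $\delta_q$ and $\delta_{q'}$ may be. Now put $V=V_k$.

Let $a:V\to P$ be an isomorphism, regarded as a map to $H_\Sigma(V)$ which is zero outside $S$. Choose $q$ so that $\Frob_q$ is trivial on $F_\Sigma$, and $c(\Frob_q)=\varphi_a(c)$ on $H^1_\Sigma(V)$. Let $\gamma$ be given by \eqref{gamma}, and put $\Gamma=\gamma(V)_q$. By Lemma \ref{two} we can choose $\delta_q$ with $W_q(\delta_q)=\Gamma$. Then $W_q(m_i\delta_q)=\Gamma$ for all $i\in\kappa^{-1}(k)$.

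Next define $a':V\to H_{\Sigma\cup\{q\}}(V)$ to be zero on $\Sigma$ and equal to $u_q$ at $q$. Its image is singular, and $\varphi_{a'}=\ram_q$ by \eqref{local}. Choose $q'$ so that $\Frob_{q'}$ acts as $\tau$ on $F_{\Sigma\cup\{q\}}$, and $c(\Frob_{q'})=\ram_q(c)$ on $H^1_{\Sigma\cup\{q\}}(V)$. Let $\gamma'$ be given by \eqref{gamma}, and put $\Gamma'=\gamma'(V)_{q'}$. Choose $\delta_{q'}$ so that $W_{q'}(\delta_{q'})$ is $\Gamma'$ if $s=0$, and $(\Gamma')^*$ if $s=1$. Put $x_i=s+\chi_{m_i}(\tau)$. By Lemma \ref{two}, $W_{q'}(m_i\delta_{q'})$ is $\Gamma'$ if $x_i=0$, and $(\Gamma')^*$ if $x_i=1$.

Every class unramified outside $\Sigma\cup\{q,q'\}$ is uniquely of the form
$$
c=h+\gamma(T)+\gamma'(T'),\qquad h\in H^1_\Sigma(V),\quad T,T'\in V.
$$
Its localizations are
$$
c_\Sigma=h_\Sigma+a(T),\qquad c_q=\gamma(T)_q+u_q(\varphi_a(h)+T'),\qquad c_{q'}=\gamma'(T')_{q'}+u_{q'}(T).
$$
Hence $c$ lies in $R_i'$ if and only if
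$$
h\in R_i,\qquad T'=\varphi_a(h),\qquad T=x_iT'.
$$
If $T_1,T_2$ is a basis of $V$, then $\varphi_a(h)=\pair{a(T_2),h_S}T_1+\pair{a(T_1),h_S}T_2$. For $c\in R_i'$ we therefore have
$$
c_S=h_S+x_i\,a(\varphi_a(h))=t_P^{x_i}(h_S).
$$
This proves the formula for $\Lambda_i'$. It also shows that $c_S=0$ precisely when $h\in Z_i$, in which case $T=T'=0$. Thus $Z_i'=Z_i$, and any linear extension of the old reserve for $k$ is a reserve.
\end{proof}

\section{Prescribing the Selmer groups}

We now prove Theorem \ref{selmer}. We begin with some classical properties of Siegel transformations, and include their short proofs.

\begin{lem}\label{siegel}
Let $H$ be a non-degenerate quadratic space over $\BF_2$, of dimension at least $6$, which contains a Lagrangian.
\begin{enumerate}
\item For every singular plane $P$, there are singular planes $P'$ and $P''$ with $t_P=t_{P'}t_{P''}t_{P'}t_{P''}$.
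\item Let $\Lambda$ and $W$ be Lagrangians, and let $Y\subset W$ be a subspace with $\dim Y\equiv\dim(\Lambda\cap W)\bmod 2$. Then there is a product $g$ of Siegel transformations with $g\Lambda\cap W=Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $t_{x,y}$ for the transformation attached to the plane with basis $x,y$. Let $a,b$ be a basis of $P$. By Witt's theorem, there are singular vectors $f,f'\in P^\perp$ with $\pair{f,f'}=1$. The map $t_{a,f}$ fixes $b$ and sends $f'$ to $f'+a$, so that $t_{a,f}t_{b,f'}t_{a,f}=t_{b,f'+a}$. Since $a,b,f'$ are mutually orthogonal, we have $t_{b,f'+a}t_{b,f'}=t_{b,a}$.

(2) Let $W'$ be a Lagrangian complement to $W$. Then $\Lambda^\dagger=Y\oplus(Y^\perp\cap W')$ is a Lagrangian, and $\Lambda^\dagger\cap W=Y$. Recall that the Lagrangians fall into two families, two of them being in the same family precisely when their intersection has even codimension in each (see \cite[\S2]{KMR}). By hypothesis, $\Lambda$ and $\Lambda^\dagger$ are in the same family.

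Put $D=\Lambda\cap\Lambda^\dagger$, and suppose that $D\neq\Lambda$. Choose complements to $D$ in $\Lambda$ and in $\Lambda^\dagger$, with dual bases $a_1,\ldots,a_{2l}$ and $b_1,\ldots,b_{2l}$. The plane spanned by $a_1+b_2$ and $a_2+b_1$ is singular. Its Siegel transformation sends $a_1$ to $b_2$ and $a_2$ to $b_1$, and fixes $D$ and the remaining $a_j$. It thus increases the dimension of the intersection with $\Lambda^\dagger$ by $2$, and we conclude by induction.
\end{proof}

\begin{prop}\label{free}
Consider a system with a reserve for every index. For each $i$, let $g_i$ be any product of Siegel transformations of $H_S(V_{\kappa(i)})$. Then the system can be enlarged so that it has a reserve for every index, and $\Lambda_i'=g_i\Lambda_i$ for all $i$.
\end{prop}

\begin{proof}
Call an $n$-tuple $(g_i)$ of isometries \emph{attainable} if the conclusion holds for it, starting from any system with a reserve for every index. The attainable tuples are closed under composition in a finite group, and so form a subgroup.

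Fix $k$, and put $J=\kappa^{-1}(k)$. For $x\in\BF_2^J$ and a singular plane $P\subset H_S(V_k)$, let $t_P^x$ be the tuple whose $i$-th entry is $t_P^{x_i}$ for $i\in J$, and the identity otherwise. Let $\mathcal X$ be the set of $x$ such that $t_P^x$ is attainable for every $P$. It is closed under addition. With $P'$ and $P''$ as in Lemma \ref{siegel}(1), we have
$$
t_{P'}^x\,t_{P''}^y\,t_{P'}^x\,t_{P''}^y=t_P^{xy},
$$
as one checks in each coordinate. (This way of multiplying exponents by a commutator is familiar from Barrington's theorem \cite{Ba}.) Hence $\mathcal X$ is also closed under coordinatewise multiplication.

By Proposition \ref{pair}, $\mathcal X$ contains $(s+\chi_{m_i}(\tau))_{i\in J}$ for all $s\in\BF_2$ and $\tau\in G_L$. Let $i\neq j$ lie in $J$. By Definition \ref{adm}(2), one of these vectors has $i$-th coordinate $1$ and $j$-th coordinate $0$. Multiplying such vectors over all $j\neq i$, and noting that $(1,\ldots,1)\in\mathcal X$, we find that $\mathcal X$ contains the $i$-th basis vector. So a Siegel transformation in any single coordinate is attainable, and the proposition follows.
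\end{proof}

\begin{proof}[Proof of Theorem \ref{selmer}]
We may enlarge $S$, extending the elements of $Y_i$ by zero at the new places. We therefore assume that $S$ is as in the last section, and contains the prime factors of $d_0$. Put
$$
W_i=\bigoplus_{v\in S}W_v(m_id_0)\subset H_S(V_{\kappa(i)}).
$$
This is a Lagrangian containing $Y_i$.

Begin with the system of Lemma \ref{start}. Its $\Lambda_i$ are Lagrangian by (B). Since $E_i^{(d_0)}$ has good reduction outside $S$, \eqref{large} shows that $\Sel_2(E_i^{(d_0)})\cong\Lambda_i\cap W_i$. By (C), this group has dimension congruent to $\dim Y_i$ modulo $2$. Lemma \ref{siegel}(2) and Proposition \ref{free} now give a system, with a reserve for every index, such that
\begin{equation}\label{target}
\Lambda_i\cap W_i=Y_i\qquad(1\leq i\leq n).
\end{equation}

It remains to make the system come from a global twist. Let $N$ be the product of the primes in $\Sigma\setminus S$. We look for $d$ in the form $d=d_0N\ell$, with $\ell\notin\Sigma$ prime, such that
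\begin{equation}\label{close}
N\ell\in\BQ_v^{\times2}\quad(v\in S),\qquad d\in\delta_q\BQ_q^{\times2}\quad(q\in\Sigma\setminus S).
\end{equation}
These conditions prescribe the class of $\ell$ in $\BZ_v^\times/\BZ_v^{\times2}$ for each finite $v\in\Sigma$. Equivalently, they prescribe its Frobenius element $\sigma\in\Gal(F_\Sigma/\BQ)$.

By the first condition in \eqref{close}, the Artin symbol of $N\ell$ is trivial on $F_S$. The field $F_\Sigma\cap L$ is unramified outside $S$, and so lies in $F_S$. Moreover, the prime factors of $N$ split completely in it. Hence $\sigma$ is trivial on $F_\Sigma\cap L$, and is the restriction of some $\tau\in G_L$. Lemma \ref{cheb} therefore gives infinitely many primes $\ell$, split completely in $L$, which satisfy both \eqref{close} and the condition of Lemma \ref{spend} for every $k$.

Enlarge the system by such an $\ell$, with $\delta_\ell=d$. By Lemma \ref{spend}, localization maps $R_i'$ isomorphically onto $\Lambda_i$. By \eqref{close}, we have
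$$
\Sel_2(E_i^{(d)})=\{c\in R_i':c_S\in W_i\}.
$$
In view of \eqref{target}, this group maps isomorphically onto $Y_i$.
\end{proof}

\section{Rational points on Kummer varieties}

In this final section we deduce the density theorems.

\begin{prop}\label{dense}
Let $E_1,\ldots,E_n$ be an admissible family, and suppose that $w(E_i^{(d_0)})=-1$ for all $i$. Then there are infinitely many square free integers $d$, of the same sign as $d_0$, such that, for every $i$,
\begin{enumerate}
\item $E_i^{(d)}$ has analytic rank and Mordell--Weil rank $1$, and $\Sha(E_i^{(d)})$ is finite of odd order;
\item $E_i^{(d)}(\BQ)$ is dense in $E_i^{(d)}(\BR)$.
\end{enumerate}
\end{prop}

\begin{proof}
For any elliptic curve $E$ over $\BQ$, the group $E(\BR)/2E(\BR)$ is the group of components of $E(\BR)$, and $E(\BQ_2)/2E(\BQ_2)$ is non-zero. Apply Theorem \ref{selmer} with $S=\{2,\infty\}$. Take each $Y_i$ to be a line, chosen to have non-zero projection at $\infty$ whenever $E_i^{(d_0)}(\BR)$ is disconnected.

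Let $d$ be one of the resulting integers, and put $E=E_i^{(d)}$. Then $E(\BQ)[2]=0$ and $\Sel_2(E)$ has order $2$. By (C), the $2^\infty$-Selmer group has corank $1$. Theorem \ref{converse} shows that both ranks are $1$, and that $\Sha(E)$ is finite. Consequently $E(\BQ)/2E(\BQ)=\Sel_2(E)$ and $\Sha(E)[2]=0$, which proves (1).

The closure of $E(\BQ)$ is an infinite closed subgroup of $E(\BR)$, and so contains the identity component. By the choice of $Y_i$, it meets every component. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X^\circ=(A\setminus A[2])/\pm1$. This is a dense open subvariety of the smooth variety $X$, and so $X^\circ(\BR)$ is dense in $X(\BR)$. Any point of $X^\circ(\BR)$ lifts to $A^{(\epsilon)}(\BR)$ for some $\epsilon=\pm1$. Choose $d$ of sign $\epsilon$ as in Proposition \ref{dense}. Over $\BR$, the varieties $A^{(d)}$ and $A^{(\epsilon)}$ are isomorphic, compatibly with their maps to $A/\pm1$. Now $A^{(d)}(\BQ)=\prod_iE_i^{(d)}(\BQ)$ is dense in $A^{(d)}(\BR)$, and the map $A^{(d)}\to A/\pm1$ is defined over $\BQ$. Hence the given point is a limit of points of $X^\circ(\BQ)$.
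\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $p_i$ be the prime attached to $E_i$. The $2$-division cubic of $E_i$ is irreducible, and its discriminant has odd order at $p_i$. Thus $\BQ(E_i[2])$ has Galois group $S_3$, and is ramified at $p_i$, whereas $\BQ(E_j[2])$ is unramified at $p_i$ for $j\neq i$. The family is therefore admissible, with $B_i=E_i$ and $m_i=1$.

Fix $\epsilon=\pm1$, and let $C_i$ be the conductor of $E_i^{(\epsilon)}$. The reduction of this curve at $p_i$ is multiplicative, so $p_i$ divides $C_i$ exactly once. It does not divide $C_j$ for $j\neq i$. By Dirichlet's theorem, there is a prime $\ell\equiv1\bmod8$ which is a non-zero square modulo every odd prime factor of $\prod_jC_j$ other than the $p_i$, and which satisfies $\left(\frac{\ell}{p_i}\right)=-w(E_i^{(\epsilon)})$ for all $i$. The usual formula for the root number of a twist prime to the conductor gives
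$$
w(E_i^{(\epsilon\ell)})=\left(\frac{\ell}{p_i}\right)w(E_i^{(\epsilon)})=-1.
$$
Hence Theorem \ref{main} applies.

For the last assertion, consider $n$-tuples of equations $y^2=x^3+a_ix+b_i$ with integer coefficients, ordered by their largest naive height. Those for which no prime $p$ has $p^4\mid a_i$ and $p^6\mid b_i$ for any $i$ have positive density, so we may drop this restriction. For $100\%$ of the tuples, all the cubics are irreducible.

Fix $i$. For a prime $p\geq5$, consider the condition that $p$ divides $4a_i^3+27b_i^2$ exactly once, and does not divide $4a_j^3+27b_j^2$ for any $j\neq i$. This is a congruence condition modulo $p^2$, of density $p^{-1}(1-p^{-1})^{n+1}$. The tuples for which it fails at every prime $5\leq p\leq y$ thus have density
$$
\prod_{5\leq p\leq y}\left(1-p^{-1}(1-p^{-1})^{n+1}\right).
$$
This tends to $0$ as $y\to\infty$, which completes the proof.
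\end{proof}

\end{document}
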